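\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\alpha}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\D{\mathcal D}
\def\M{\mathcal M}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Nonlinear equations with memory]{Large-time behavior for nonlinear equations with memory. Reduction to a stationary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Caputo derivative, accretive operator, asymptotic behavior, heat equation with absorption, Hamilton--Jacobi equation.}
\subjclass[2020]{35B40, 35R11, 47H06, 45D05, 35F21.}

\begin{abstract}
Let $A$ be an $m$-accretive operator in an arbitrary Banach space. We prove that the solution of the Caputo problem $\partial_t^\a u+Au\ni0$, $u(0)=u_0$, converges as $t\to\infty$ if and only if $(I+\lambda A)^{-1}u_0$ converges as $\lambda\to\infty$, and that the limits agree. We characterize the completely monotone memory kernels for which this equivalence holds, and also those for which all monotone flows in Hilbert spaces converge strongly to the nearest equilibrium. As applications we obtain sharp decay rates and profiles for the heat equation with memory and absorption in $\R^N$, for all powers and for data of any sign, and the large-time convergence for time-fractional Hamilton--Jacobi equations on the torus with any convex coercive Hamiltonian.
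\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Goal}
Let $\partial_t^\a$ be the Caputo derivative of order $\a\in(0,1)$,
\begin{equation}\label{eq:caputo}
\partial_t^\a u=\partial_t\big(k*(u-u(0))\big),\qquad k(t)=\frac{t^{-\a}}{\Gamma(1-\a)}.
\end{equation}
Cort\'azar, Quir\'os and Wolanski found in~\cite{CQW-rates} the sharp decay/growth rates for the linear equation $\partial_t^\a u+(-\Delta)^\beta u=f$ in $\R^N$, $\beta\in(0,1]$, $N>4\beta$, when the size of $f$ is a power of $t$. Our purpose is to understand what memory does to the large-time behavior of \emph{nonlinear} equations, where no representation formula is available. Two model cases are the heat equation with absorption,
\begin{equation}\label{eq:absorption}
\partial_t^\a u+(-\Delta)^\beta u=-|u|^{q-1}u\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
with $q>1$, and the Hamilton--Jacobi equation on the torus,
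\begin{equation}\label{eq:HJ}
\partial_t^\a u+H(x,\nabla u)=0\quad\text{in }\T^N\times(0,\infty),\qquad u(\cdot,0)=u_0.
\end{equation}

Both are instances of the problem
\begin{equation}\label{eq:abstract}
\partial_t\big(k*(u-u_0)\big)+Au\ni f\quad\text{for }t>0,\qquad u(0)=u_0,
\end{equation}
in a real Banach space $X$. The operator $A$, which may be multivalued, is assumed to be \emph{$m$-accretive}. This means that for each $\lambda>0$ the resolvent $J_\lambda=(I+\lambda A)^{-1}$ is a single-valued nonexpansive map defined in all of $X$. Convex gradient flows, porous medium and $p$-Laplacian equations, and scalar conservation laws fit in this framework.

In~\eqref{eq:abstract} the initial datum acts for all times as a forcing term $k(t)u_0$, of the kind studied in~\cite{CQW-rates}. We will see that, if $k$ decays slowly enough, this term decides the outcome, and convergence of $u$ is equivalent to convergence for the \emph{stationary} problems $v+\lambda Av\ni u_0$ as $\lambda\to\infty$. No compactness, strict monotonicity or variational structure is required. Nothing of the sort holds for the usual time derivative.

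\subsection{The kernel $k$. Long memory}
Throughout the paper $k$ is completely monotone and locally integrable in $[0,\infty)$, with $k(0^+)=\infty$ and $k(\infty)=0$. There is then a completely monotone, locally integrable function $\ell$ such that $k*\ell=1$; see~\cite[Chapter~5]{GLS}. We put
$$
K(t)=\int_0^tk(s)\dd s,\qquad\lambda(t)=\frac1{k(t)}.
$$
We say that $k$ has \emph{long memory} if there is a constant $C_0$ such that
\begin{equation}\label{eq:long}
K(t)\le C_0\,t\,k(t)\quad\text{for all }t\ge1.
\end{equation}
By Karamata's theorem this is so if $k$ is regularly varying at infinity with index in $(-1,0]$. Thus the Caputo kernels, their finite sums, and the kernels of ultraslow diffusion have long memory. Condition~\eqref{eq:long} implies that $k\notin L^1(0,\infty)$. The converse is false, as shown by kernels that behave like $1/t$ at infinity.

We always take $u_0\in\overline{D(A)}$ and $f\in C([0,\infty);X)$. The Yosida approximations $A_\ep=(I-J_\ep)/\ep$ are Lipschitz, so that there is a unique continuous solution of
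\begin{equation}\label{eq:yosida}
u_\ep+\ell*A_\ep u_\ep=u_0+\ell*f.
\end{equation}
By a theorem of Gripenberg~\cite{Gr} (see also~\cite{CGL}), $u_\ep$ converges as $\ep\to0$, locally uniformly in $[0,\infty)$. The limit $u$ is the generalized, or \emph{mild}, solution of~\eqref{eq:abstract}.

\medskip

\noindent\emph{Notation. } We write $\|\cdot\|$ for the norm of $X$, $\|\cdot\|_p$ for that of $L^p(\R^N)$, and $v^q$ for $|v|^{q-1}v$.

\subsection{Precedents and statement of results}
For linear equations in $\R^N$, rates and profiles are known from~\cite{KSZ,CQW-memory,CQW-fully,CQW-rates,CQW-profiles}. The Fujita exponent for a power source is found in~\cite{CQW-semilinear}. For nonlinear diffusion in bounded domains, decay rates are given in~\cite{VZ,BGI}, and the profile for the porous medium equation has been obtained recently in~\cite{Ka}. As for the general problem~\eqref{eq:abstract}, Cl\'ement and Nohel~\cite{CN} proved convergence when $A$ is strongly accretive or $\ell$ is integrable (the latter corresponds to $k(\infty)>0$). Weak convergence of time averages in Hilbert spaces is studied in~\cite{BC}, and the behavior of $u(t)/\int_0^t\ell$ in~\cite{HR}. We are not aware of a convergence criterion valid for general $A$. Our main result provides one, and identifies the kernels for which it is true.

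\begin{teo}[\sc Banach spaces]\label{teo:banach}
{\rm(i)} Let $k$ have long memory, let $A$ be $m$-accretive in a Banach space, and assume that $f(t)/k(t)\to f_\infty$ as $t\to\infty$. Let $u$ be the mild solution of~\eqref{eq:abstract}. For every $z\in X$,
$$
\lim_{t\to\infty}u(t)=z\qquad\Longleftrightarrow\qquad\lim_{\lambda\to\infty}J_\lambda(u_0+f_\infty)=z.
$$
{\rm(ii)} If $k$ does not have long memory, the equivalence fails for some Lipschitz $m$-accretive operator in a two-dimensional space, with $f=0$.
\end{teo}

In particular, when $f=0$ neither the existence of the limit nor its value depend on the long memory kernel. If the norm is smooth, the threshold is different, and the existence of an equilibrium is enough for convergence.

\begin{teo}[\sc Smooth spaces]\label{teo:smooth}
Let $f=0$.

\noindent{\rm(i)} Let $k\notin L^1(0,\infty)$, let $X$ be uniformly smooth, and let $A^{-1}0\ne\emptyset$. Then the mild solution of~\eqref{eq:abstract} converges strongly to $\lim_{\lambda\to\infty}J_\lambda u_0\in A^{-1}0$. If $X$ is a Hilbert space, this limit is the point of $A^{-1}0$ nearest to $u_0$.

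\noindent{\rm(ii)} If $k\in L^1(0,\infty)$, convergence to the nearest equilibrium fails for a convex gradient flow in the Euclidean plane.
\end{teo}

Without memory, a monotone flow may rotate forever around an equilibrium, and a convex gradient flow may converge weakly but not strongly~\cite{Ba}.

To obtain rates and profiles we need to know that the \emph{equation} becomes stationary at every large time, and not just on average. From here on the results concern the Caputo derivative, for which $\lambda(t)=\Gamma(1-\a)t^\a$.

\begin{teo}[\sc Elliptic limit]\label{teo:elliptic}
Let $k$ be as in~\eqref{eq:caputo}, $f=0$, and $0\in Az_0$ for some $z_0\in X$. The mild solution satisfies $-\partial_t^\a u(t)\in Au(t)$ for every $t>0$, and
\begin{equation}\label{eq:smoothing}
\|u(t)-u(s)\|\le C\|u_0-z_0\|\,|\log (t/s)|,\qquad\lambda(t)\|\partial_t^\a u(t)\|\le C\|u_0-z_0\|
\end{equation}
for all $s,t>0$, where $C$ depends only on $\a$. If moreover $J_\lambda u_0\to z$ as $\lambda\to\infty$, then
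\begin{equation}\label{eq:elliptic.limit}
Au(t)\ni\frac{u_0-z+o(1)}{\Gamma(1-\a)\,t^\a}\quad\text{as }t\to\infty.
\end{equation}
\end{teo}

\begin{coro}\label{coro:homogeneous}
Let $k$ be as in~\eqref{eq:caputo} and $f=0$. Assume that $A$ is positively homogeneous of degree $\gamma>0$, and that $A^{-1}:X\to X$ is single-valued and continuous. Then $\lambda(t)^{1/\gamma}u(t)\to A^{-1}u_0$.
\end{coro}

This covers, for data of any sign, the Dirichlet problems in smooth bounded domains for the $p$-Laplacian with $p\ge2$ and for the porous medium equation. For the latter, compare with~\cite{Ka}.

We next consider~\eqref{eq:absorption}, in any dimension. Let $q_F=1+2\beta/N$. We call $p\in[1,\infty]$ \emph{subcritical} if $N(1-\frac1p)<2\beta$, and \emph{supercritical} if $N(1-\frac1p)>2\beta$. We denote by $Z$ the fundamental solution of $\partial_t^\a+(-\Delta)^\beta$. If $q<q_F$ we set
$$
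m=\frac{2\beta}{q-1}>N,\qquad r(t)=\lambda(t)^{\frac1{mq-N}}.
$$
Since $mq-N>2\beta$, the length $r(t)$ is much smaller than the diffusive one, $t^{\a/(2\beta)}$.

\begin{teo}[\sc Absorption, subcritical norms]\label{teo:absorption}
Let $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$, $M=\int u_0$, and let $u$ be the mild solution of~\eqref{eq:absorption}. Let $p$ be subcritical.

\noindent{\rm(i)} If $q>q_F$, then $t^{\frac{\a N}{2\beta}(1-\frac1p)}\|u(t)-MZ(t)\|_p\to0$.

\noindent{\rm(ii)} If $q=q_F$, then $t^{\frac{\a N}{2\beta}(1-\frac1p)}\|u(t)-U_M(t)\|_p\to0$, where
$$
U_M(x,t)=t^{-\frac{\a N}{2\beta}}U_M(xt^{-\frac\a{2\beta}},1)
$$
is the solution of~\eqref{eq:absorption} with initial datum $M\delta_0$. If $M>0$, then $0<\int U_M(t)<M$.

\noindent{\rm(iii)} If $1<q<q_F$, there is a unique $V_M\in L^q(\R^N)$ such that $(-\Delta)^\beta V_M+V_M^q=M\delta_0$, and
\begin{equation}\label{eq:profile}
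r(t)^{m-\frac Np}\big\|u(t)-r(t)^{-m}V_M(\cdot/r(t))\big\|_p\to0\quad\text{if }p\ge q.
\end{equation}
This also holds for $1\le p<q$ if $\int|x|^s|u_0|<\infty$ for some $s>N(q-1)$.

\noindent When $M\neq0$ the profiles are nontrivial, so that these rates are sharp.
\end{teo}

\begin{teo}[\sc Absorption, compact sets and supercritical norms]\label{teo:compact}
Let $u_0$ and $u$ be as in Theorem~\ref{teo:absorption}, and $N>2\beta$. For every $q>1$ and every supercritical $p$, including $p=\infty$,
$$
\|\Gamma(1-\a)\,t^\a u(t)-(-\Delta)^{-\beta}u_0\|_p\to0\quad\text{as }t\to\infty.
$$
\end{teo}

Each of the three regimes differs from its classical counterpart. For $\a=\beta=1$ and nonnegative, rapidly decaying data, part of the mass is lost if $q>q_F$, all of it is lost at a logarithmic rate if $q=q_F$, and a very singular solution is the attractor if $q<q_F$; see~\cite{GV,BPT,EK}, and~\cite{FK} for the mass when $\beta<1$. With memory, the absorbed mass is completely \emph{recovered} if $q>q_F$. There is no logarithm if $q=q_F$. If $q<q_F$ the attractor is the solution of an elliptic problem of Thomas--Fermi type~\cite{BB,CV}, it lives in a new scale, and under the moment condition
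\begin{equation}\label{eq:mass}
\lambda(t)^{\theta}\int u(t)\to\int V_M,\qquad\theta=\frac{m-N}{mq-N}.
\end{equation}
We do not treat the borderline norm $N(1-\frac1p)=2\beta$, nor the finer behavior for $|x|\gg r(t)$ in~(iii).

We finally turn to~\eqref{eq:HJ}. Viscosity solutions were introduced in~\cite{GN,TY}. Their large-time behavior was studied by Ley, Topp and Yangari~\cite{LTY}, who considered Hamiltonians of eikonal type and proved convergence under additional geometric assumptions. Let $H$ be continuous and coercive, that is, $H(x,\xi)\to\infty$ as $|\xi|\to\infty$ uniformly in $x$. Recall that there is exactly one constant $c$ for which $H(x,\nabla v)=c$ has a viscosity solution in $\T^N$~\cite{Tr}.

\begin{teo}[\sc Hamilton--Jacobi equations]\label{teo:HJ}
Let $H$ be continuous and coercive, and $u_0\in C(\T^N)$. The mild solution $u$ of~\eqref{eq:HJ} is a viscosity solution. If $H$ is convex in $\xi$, then
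$$
u(\cdot,t)+\frac{c\,t^\a}{\Gamma(1+\a)}\to u_\infty\quad\text{uniformly as }t\to\infty,
$$
where $u_\infty$ is a solution of $H(x,\nabla u_\infty)=c$ that does not depend on $\a$. If $H$ is also superlinear, $u_\infty$ is the largest subsolution $v$ of this equation such that $\int v\dd\mu\le\int u_0\dd\mu$ for all projected Mather measures $\mu$. Without convexity, convergence may fail, even if $N=1$.
\end{teo}

Under the hypotheses of the comparison theorems in~\cite{GN,TY}, $u$ is the only viscosity solution. For $\a=1$ convexity is not enough for convergence: $\sin(x+t)$ solves $u_t+|u_x-1|-1=0$; see~\cite{BS}.

The proofs borrow several ideas. Comparing a trajectory with the curve $\lambda\mapsto J_\lambda u_0$ is usual for Tikhonov regularizations and Halpern iterations, where a vanishing restoring force is added by hand~\cite{CPS,ST}. A nonlinear Tauberian theorem of a different kind, for the growth rates of the iterates and of the resolvents of a nonexpansive map, is due to Ziliotto~\cite{Z1}. The dilation argument behind~\eqref{eq:smoothing} is inspired by B\'enilan and Crandall~\cite{BCr}, although here $A$ need not be homogeneous; other regularity results for~\eqref{eq:abstract} are in~\cite{Gr,CGL}. The convergence of the resolvents is taken from~\cite{Re} in Theorem~\ref{teo:smooth}, and from~\cite{DFIZ} in Theorem~\ref{teo:HJ}.

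\section{Basic inequalities}\label{sect:basic}

This section collects the tools that are common to all the proofs. Functions of time are extended by zero for $t<0$, and we write $\D y=(k*y)'$. Thus $\D1=k$, and~\eqref{eq:abstract} reads $\D u+Au\ni ku_0+f$. If $y$ is bounded near $t=0$ and locally Lipschitz in $(0,\infty)$, then
\begin{equation}\label{eq:marchaud}
\D y(t)=\int_0^\infty\big(y(t)-y(t-h)\big)|k'(h)|\dd h,\qquad t>0.
\end{equation}
For $\phi$ locally bounded and $g$ locally integrable in $[0,\infty)$, the inequality $\D\phi\le g$ is understood in the sense of distributions. It is the same to require it in $(0,\infty)$ or in $\R$, because $k*\phi$ is continuous and vanishes for $t\le0$. Convolving with $\ell\ge0$ we get
\begin{equation}\label{eq:integrate}
\D\phi\le g\quad\Longrightarrow\quad\phi\le\ell*g.
\end{equation}
Since $k*\ell=1$ and $\ell$ is nonincreasing,
\begin{equation}\label{eq:ell}
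\ell(t)K(t)\le1,\qquad K(t)\int_0^t\ell\le\int_0^{2t}k*\ell=2t.
\end{equation}
Moreover, splitting the convolution at a large fixed time and using that $k(\infty)=0$,
\begin{equation}\label{eq:small}
k*\psi=o(K)\quad\text{as }t\to\infty\qquad\text{if }\psi\text{ is bounded and }\psi(t)\to0.
\end{equation}

When $X$ is uniformly smooth we denote by $j$ the derivative of $\frac12\|\cdot\|^2$, which is uniformly continuous on bounded sets. The next lemma is a version of Kato's inequality; compare with~\cite{Gr}.

\begin{lema}\label{lema:kato}
Let $y_i\in C([0,\infty);X)$ satisfy $\D y_i+A_\ep y_i=g_i$ for $t>0$, $i=1,2$, with $g_i\in L^1_{\rm loc}([0,\infty);X)$. Let $y=y_1-y_2$ and $g=g_1-g_2$. Then $\D\|y\|\le\|g\|$. If $X$ is uniformly smooth, then also $\frac12\D\|y\|^2\le\langle j(y),g\rangle$.
\end{lema}

\begin{proof}
Let $y^\delta$ be the convolution of $y$ with a mollifier supported in $(0,\delta)$. Let $\Phi$ be either $\|\cdot\|$ or $\frac12\|\cdot\|^2$. By~\eqref{eq:marchaud} and convexity,
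$$
\D\Phi(y^\delta)(t)\le\langle\xi,\D y^\delta(t)\rangle\quad\text{for all }\xi\in\partial\Phi(y^\delta(t)).
$$
If $\Phi$ is the norm, the right-hand side is at most $(\|y^\delta+\ep\D y^\delta\|-\|y^\delta\|)/\ep$. We let $\delta\to0$, using that $\D y^\delta\to\D y$ in $L^1_{\rm loc}$, and notice that
$$
\|y+\ep\D y\|=\|J_\ep y_1-J_\ep y_2+\ep g\|\le\|y\|+\ep\|g\|.
$$
This proves the first inequality. In the second case we get $\frac12\D\|y\|^2\le\langle j(y),\D y\rangle$, and we conclude because $\ep\langle j(y),A_\ep y_1-A_\ep y_2\rangle=\|y\|^2-\langle j(y),J_\ep y_1-J_\ep y_2\rangle\ge0$.
\end{proof}

Let $w\in Av$. We apply the lemma to $y_1=u_\ep$ and to the constant $y_2=v+\ep w$, for which $A_\ep y_2=w$. Letting $\ep\to0$, we find that the mild solution satisfies
\begin{equation}\label{eq:key}
\D\|u-v\|\le\|k(t)(u_0-v)+f(t)-w\|,
\end{equation}
and, if $X$ is uniformly smooth,
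\begin{equation}\label{eq:key2}
\tfrac12\D\|u-v\|^2\le\langle j(u-v),k(t)(u_0-v)+f(t)-w\rangle.
\end{equation}
It is essential to keep $k(t)(u_0-v)$ and $w$ together in these inequalities, since they cancel each other when $v=J_{\lambda(t)}u_0$.

We also need a maximum principle on time intervals.

\begin{lema}\label{lema:max}
Let $0<a<b$ and $\phi\in C([0,b])$. If $\phi\le0$ in $[0,a]$ and $\D\phi\le0$ in $(a,b)$, then $\phi\le0$ in $[0,b]$.
\end{lema}

\begin{proof}
Mollifying as before, $\D\phi^\delta\le0$ in $[a+\delta,b]$. If $\phi^\delta$ attains a positive maximum over $[0,b]$ at a point $t$, then $\D\phi^\delta(t)\ge k(t)\phi^\delta(t)>0$ by~\eqref{eq:marchaud}, and hence $t<a+\delta$. Therefore $\phi^\delta\le\max_{[0,a+\delta]}\phi_+$ in $[0,b]$, and we let $\delta\to0$.
\end{proof}

\section{Banach spaces}\label{sect:banach}

Here we prove Theorem~\ref{teo:banach}. If $k$ has long memory, then $K'/K\ge1/(C_0t)$ for $t\ge1$. Besides, by convexity, $\frac12t^2|k'(t)|\le K(t)\le C_0tk(t)$. Integrating these two inequalities,
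\begin{equation}\label{eq:doubling}
\frac{K(s)}{K(t)}\le\Big(\frac st\Big)^{1/C_0},\qquad\frac{k(s)}{k(t)}\le\Big(\frac ts\Big)^{2C_0},\qquad1\le s\le t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:banach}{\rm(i)}]
Let $x=u_0+f_\infty$, $v_\lambda=J_\lambda x$ and $\psi=\|u-z\|$. Since $(x-v_\lambda)/\lambda\in Av_\lambda$, inequality~\eqref{eq:key} gives, for each fixed $\lambda>0$,
\begin{equation}\label{eq:frozen}
\D\|u-v_\lambda\|\le\Big|k-\frac1\lambda\Big|\,\|x-v_\lambda\|+e,\qquad e:=\|f-kf_\infty\|=o(k).
\end{equation}

Assume first that $v_\lambda\to z$. The graph of $A$ is closed, so $0\in Az$. As $f/k$ is bounded, \eqref{eq:key} yields $\D\psi\le Bk$ for some constant $B$. Hence $\psi\le B$.

Fix $\delta,\sigma\in(0,1/2)$, and then an integer $n$ such that $(1-\sigma^{2C_0/n})(\|x-z\|+1)\le\delta/2$. Given a large $t$, let
$$
t_i=\sigma^{1-\frac in}t,\qquad z_i=v_{\lambda(t_i)}\quad(0\le i\le n),\qquad\eta=\max_i\|z_i-z\|.
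$$
Notice that $n$ does not depend on $t$, while $\eta\to0$ as $t\to\infty$. By~\eqref{eq:doubling} and~\eqref{eq:frozen}, if $t$ is large,
\begin{equation}\label{eq:steps}
\D\|u-z_i\|\le\delta k\quad\text{in }(t_{i-1},t_i),\qquad1\le i\le n.
\end{equation}
Consider the barrier $\Psi=\delta+B\,\ell*(k\chi_{(0,t_0)})$. It is continuous, it equals $\delta+B$ up to time $t_0$, and $\D\Psi=\delta k$ afterwards. We claim that
$$
\psi\le\Psi+2i\eta\quad\text{in }[0,t_i],\qquad0\le i\le n.
$$
This is clear for $i=0$. If it holds for $i-1$, the function $\phi=\|u-z_i\|-\Psi-(2i-1)\eta$ is nonpositive in $[0,t_{i-1}]$, and $\D\phi\le0$ in $(t_{i-1},t_i)$ by~\eqref{eq:steps}. Lemma~\ref{lema:max} gives $\phi\le0$ in $[0,t_i]$, which implies the claim for $i$. Taking $i=n$, and using~\eqref{eq:ell} and~\eqref{eq:doubling},
$$
\psi(t)\le\delta+B\,\ell(t/2)K(\sigma t)+2n\eta\le\delta+B(2\sigma)^{1/C_0}+2n\eta.
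$$
We let $t\to\infty$, and then $\delta,\sigma\to0$, to conclude that $u(t)\to z$.

Assume now that $u(t)\to z$. Every large $\lambda$ is of the form $\lambda(t)$ with $t$ large. Let $d=\|v_\lambda-z\|$, so that $\|u-v_\lambda\|$ differs from the constant $d$ by at most $\psi$. Fix $\delta\in(0,1)$, define $h>0$ by $(1+h)^{2C_0}=1+\delta$, and put $t'=(1+h)t$. By~\eqref{eq:doubling}, $|k-1/\lambda|\le\delta k$ in $(t,t')$. Integrating~\eqref{eq:frozen} over this interval,
$$
d\int_t^{t'}k-(k*\psi)(t)-(k*\psi)(t')\le\big(\delta(\|x-z\|+d)+o(1)\big)\int_t^{t'}k.
$$
By~\eqref{eq:long}, $\int_t^{t'}k\ge ht\,k(t')\ge\frac h{C_0(1+h)}K(t')$. Hence~\eqref{eq:small} shows that the two convolutions are $o\big(\int_t^{t'}k\big)$, and we arrive at
$$
(1-\delta)d\le\delta\|x-z\|+o(1)\quad\text{as }\lambda\to\infty.
$$
Since $\delta$ is arbitrary, $v_\lambda\to z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:banach}{\rm(ii)}]
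Let $y$ be the solution of $y+\ell*y=1$. Since $\ell$ is completely monotone, $y$ is positive and nonincreasing~\cite{CN,GLS}. Hence $y(t)\le(1+\int_0^t\ell)^{-1}$, which tends to zero because $k(\infty)=0$ forces $\ell\notin L^1(0,\infty)$. Convolving the equation for $y$ with $k$ we get $k*y+\int_0^ty=K$. Therefore, by~\eqref{eq:small},
$$
t\,y(2t)\le\int_t^{2t}y\le t\,k(t)+(k*y)(t)=t\,k(t)+o(K(t)).
$$
If~\eqref{eq:long} fails, we can thus choose $t_n\to\infty$ such that the numbers $y_n=y(2t_n)$ satisfy
$$
t_ny_n\le2^{-n}K(t_n),\qquad y_{n+1}\le y_n/3.
$$
Let $b_n(s)=(y_n-|s-2y_n|)_+$. The supports of these functions do not overlap, so $b=\sum_nb_n$ is $1$-Lipschitz. In $X=\R^2$, with the norm $|x_1|+|x_2|$, we take
$$
A(x_1,x_2)=(-b(x_2),x_2),\qquad u_0=(0,1).
$$
The map $(I-A)(x_1,x_2)=(x_1+b(x_2),0)$ is nonexpansive, and hence $A$ is $m$-accretive.

The solution is $u=\big(\sum_n\ell*b_n(y),\,y\big)$. We have $0\le b_n(y)\le y_n\chi_{[0,2t_n]}$. Since $\ell$ has a finite limit at infinity, so does each term $\ell*b_n(y)$. Moreover, by~\eqref{eq:ell},
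$$
0\le\ell*b_n(y)\le y_n\int_0^{2t_n}\ell\le\frac{4t_ny_n}{K(t_n)}\le2^{2-n}.
$$
Hence $u(t)$ converges as $t\to\infty$. On the other hand,
$$
J_\lambda u_0=\Big(\lambda\,b\Big(\frac1{1+\lambda}\Big),\frac1{1+\lambda}\Big).
$$
The first component vanishes when $1/(1+\lambda)=y_n$, and tends to $1/2$ along $1/(1+\lambda)=2y_n$.
\end{proof}

\section{Smooth spaces}\label{sect:smooth}

We now prove Theorem~\ref{teo:smooth}. The smoothness of the norm allows us to work with a single value of $\lambda$, and this is why long memory is not needed.

\begin{proof}[Proof of Theorem~\ref{teo:smooth}]
(i) By Reich's theorem~\cite{Re}, in a uniformly smooth space with $A^{-1}0\neq\emptyset$ the resolvent $J_\lambda u_0$ converges strongly to some $z\in A^{-1}0$ as $\lambda\to\infty$. It is classical that $z$ is the projection of $u_0$ onto $A^{-1}0$ if $X$ is a Hilbert space. By~\eqref{eq:key} and~\eqref{eq:integrate}, $\|u-z\|\le\|u_0-z\|$. For $v=J_\lambda u_0$ we put
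$$
\begin{aligned}
\psi&=\tfrac12\|u-z\|^2,&\qquad P&=\langle j(u-z),u_0-z\rangle,\\
\phi&=\tfrac12\|u-v\|^2,&Q&=\langle j(u-v),u_0-v\rangle.
\end{aligned}
$$
Given $\delta>0$, we fix $\lambda$ so large that $|P-Q|\le\delta$ for all times. This is possible by the uniform continuity of $j$. Inequality~\eqref{eq:key2} gives
$$
\D\psi\le kP,\qquad\lambda\D\phi\le(\lambda k-1)Q.
$$
Let $\kappa(t)=k(t+1)$. Since $\kappa$ is smooth and decreasing and $\phi\ge0$, it follows from~\eqref{eq:marchaud}, by mollification, that
$$
\D(\kappa\phi)-\kappa\D\phi=\int_0^t\big(\kappa(t)-\kappa(t-h)\big)\phi(t-h)|k'(h)|\dd h\le0.
$$
Therefore,
$$
\D(\psi+\lambda\kappa\phi)\le k(P-Q)+(k-\kappa+\lambda\kappa k)Q\le k(\delta+Ce),\qquad e:=1-\frac\kappa k+\lambda\kappa.
$$
The quotient $\kappa/k$ is nondecreasing, because $k$ is log-convex. Its limit is $1$, since otherwise $k$ would decay exponentially. Thus $e$ is bounded and tends to zero. By~\eqref{eq:integrate}, for $t>T$,
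$$
\psi(t)\le\delta+C\sup_{s\ge T}e(s)+C\ell(t-T)K(T)\sup_{s>0}e(s).
$$
As $k\notin L^1(0,\infty)$, we have $\ell\le1/K\to0$. Letting $t\to\infty$, $T\to\infty$ and $\delta\to0$, in this order, we get $u(t)\to z$.

(ii) If $k$ is integrable, letting $t\to\infty$ in $k*\ell=1$ gives $\ell\ge\ell(\infty)=1/K(\infty)>0$. Let $A$ be the gradient of $\frac12(x_2)_+^2+\frac12(x_1+x_2)_+^2$, and $u_0=(-1,2)$. The nearest equilibrium is $(-1,0)$. However, the solution $u=(u_1,u_2)$ satisfies, for $t\ge1$,
$$
u_1(t)+1=-\big(\ell*(u_1+u_2)_+\big)(t)\le-\ell(\infty)\int_0^1(u_1+u_2)_+,
$$
and the right-hand side is a negative constant, since $u_1+u_2=1$ at $t=0$.
\end{proof}

\section{The elliptic limit}\label{sect:elliptic}

In the rest of the paper $k$ is the Caputo kernel. Formula~\eqref{eq:marchaud} then becomes
\begin{equation}\label{eq:M}
\lambda(t)\D y(t)=y(t)+\M y(t),\qquad\M y(t):=\a\int_0^1\frac{y(t)-y(\sigma t)}{(1-\sigma)^{1+\a}}\dd\sigma.
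\end{equation}
The operator $\M$ commutes with time dilations, and its order is less than one. These two facts lead to Theorem~\ref{teo:elliptic}.

\begin{proof}[Proof of Theorem~\ref{teo:elliptic}]
After a translation we may assume that $z_0=0$. Then $\|u_\ep\|\le\|u_0\|$, by Lemma~\ref{lema:kato} and~\eqref{eq:integrate}. Fix $T>0$, and let
$$
\Lambda=\sup_{0<t\le T}\lambda(t)\|A_\ep u_\ep(t)\|<\infty.
$$
For $\sigma\in(0,1)$, the function $\tilde u(t)=u_\ep(\sigma t)$ solves
$$
\D\tilde u+A_\ep\tilde u=ku_0+(1-\sigma^\a)A_\ep\tilde u,
$$
and $\|A_\ep\tilde u\|\le\sigma^{-\a}\Lambda k$ in $(0,T]$. By Lemma~\ref{lema:kato} and~\eqref{eq:integrate}, $\|u_\ep-\tilde u\|\le(\sigma^{-\a}-1)\Lambda$ in $(0,T]$. We apply this $n$ times with $\sigma^{1/n}$ instead of $\sigma$, and let $n\to\infty$, to get
\begin{equation}\label{eq:loglip}
\|u_\ep(t)-u_\ep(\sigma t)\|\le\a\Lambda|\log\sigma|,\qquad0<t\le T.
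\end{equation}
Hence~\eqref{eq:M} applies to $u_\ep$, and
\begin{equation}\label{eq:pointwise.ep}
\lambda(t)A_\ep u_\ep(t)=u_0-u_\ep(t)-\M u_\ep(t).
\end{equation}
We split the integral defining $\M u_\ep$ at $\sigma_0\in(0,1)$, and obtain
$$
\Lambda\le2\|u_0\|+2\a\|u_0\|\int_0^{\sigma_0}\frac{{\rm d}\sigma}{(1-\sigma)^{1+\a}}+\a^2\Lambda\int_{\sigma_0}^1\frac{|\log\sigma|}{(1-\sigma)^{1+\a}}\dd\sigma.
$$
Since $\a<1$, we can choose $\sigma_0$, depending only on $\a$, so that the last term is at most $\Lambda/2$. Thus $\Lambda\le C\|u_0\|$, uniformly in $\ep$ and $T$.

The first estimate in~\eqref{eq:smoothing} now follows from~\eqref{eq:loglip}. By dominated convergence, $\M u_\ep(t)\to\M u(t)$. Besides, $J_\ep u_\ep(t)=u_\ep(t)-\ep A_\ep u_\ep(t)\to u(t)$. Since $A_\ep u_\ep\in AJ_\ep u_\ep$ and the graph of $A$ is closed, \eqref{eq:pointwise.ep} gives
\begin{equation}\label{eq:pointwise}
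-\lambda(t)\partial_t^\a u(t)=u_0-u(t)-\M u(t)\in\lambda(t)Au(t)\quad\text{for all }t>0,
\end{equation}
together with the second estimate in~\eqref{eq:smoothing}.

If $J_\lambda u_0\to z$, then $u(t)\to z$ by Theorem~\ref{teo:banach}. Hence $u(t)-u(\sigma t)\to0$ for each $\sigma$. The norm of this difference is at most $C\min\{1,|\log\sigma|\}$, so that $\M u(t)\to0$. Now~\eqref{eq:elliptic.limit} follows from~\eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:homogeneous}]
The map $A^{-1}$ is continuous and homogeneous. Hence it vanishes at $0$ and is bounded on bounded sets. As $\|J_\lambda u_0\|\le\|u_0\|$, we get $J_\lambda u_0=\lambda^{-1/\gamma}A^{-1}(u_0-J_\lambda u_0)\to0$. By~\eqref{eq:elliptic.limit}, $\lambda(t)^{1/\gamma}u(t)=A^{-1}(u_0+o(1))$.
\end{proof}

\section{Heat equations with absorption}\label{sect:absorption}

This section is devoted to Theorems~\ref{teo:absorption} and~\ref{teo:compact}. We write $L=(-\Delta)^\beta$, and $G_\lambda=\lambda^{-\frac N{2\beta}}G(\lambda^{-\frac1{2\beta}}\cdot)$ for the kernel of $(I+\lambda L)^{-1}$. The function $G$ is the integral in time of $e^{-t}$ times the heat kernel of $L$. Hence it is a probability density, it belongs to $L^p(\R^N)$ for every subcritical $p$, and its translations are continuous in those spaces. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and put $\zeta_\rho=\zeta(\cdot/\rho)$.

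We will use Kato's inequality for $L$. If $v\in L^s(\R^N)$ for some $s\in[1,\infty)$ and $Lv\in L^1(\R^N)$, then
\begin{equation}\label{eq:kato}
\int|v|\,L\omega\le\int\omega\sign(v)\,Lv\qquad\text{for all }0\le\omega\in C_c^\infty(\R^N).
\end{equation}
If $s=1$, this extends to all smooth $\omega\ge0$ that are bounded together with their derivatives.

The operator $Av=Lv+v^q$, with domain $\{v\in L^1\cap L^q:Lv\in L^1\}$, is densely defined and $m$-accretive in $L^1(\R^N)$, by the theorem of Brezis and Strauss~\cite{BSt}. It defines the mild solution of~\eqref{eq:absorption}. By~\eqref{eq:kato},
\begin{equation}\label{eq:domination}
|J_\lambda g_1-J_\lambda g_2|\le G_\lambda*|g_1-g_2|,\qquad\lambda\|J_\lambda g\|_q^q\le\|g\|_1.
\end{equation}
Thus the resolvents are also nonexpansive for $\|\cdot\|_\infty$, and~\eqref{eq:yosida} can be solved in $L^1\cap L^\infty$. The estimates for $u_\ep$ in Section~\ref{sect:elliptic} use only nonexpansiveness, so they hold for both norms. Passing to the limit, for $p=1$ and $p=\infty$,
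\begin{equation}\label{eq:bounds}
\|u(t)\|_p+\|\M u(t)\|_p\le C,\qquad\|u(t)-u(s)\|_p\le C|\log(t/s)|.
\end{equation}
Equation~\eqref{eq:pointwise} reads
\begin{equation}\label{eq:slice}
u+\M u+\lambda(t)(Lu+u^q)=u_0\qquad\text{for every }t>0,
\end{equation}
that is, $u(t)=J_{\lambda(t)}(u_0-\M u(t))$. Hence~\eqref{eq:domination} yields
\begin{equation}\label{eq:decay}
\lambda(t)\|u(t)\|_q^q\le C,\qquad\|u(t)\|_p\le C\lambda(t)^{-\frac N{2\beta}(1-\frac1p)}\quad\text{for subcritical }p.
\end{equation}
Finally, we multiply~\eqref{eq:slice} by $\omega\sign u(t)$ and use~\eqref{eq:kato}. We find that $\phi(t)=\int|u(t)|\omega$ satisfies
\begin{equation}\label{eq:weighted}
\phi+\M\phi+\lambda(t)\int|u|^q\omega\le\int|u_0|\omega+\lambda(t)\|L\omega\|_\infty\|u(t)\|_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:absorption}, parts {\rm(i)} and {\rm(ii)}]
For $R\ge1$ let
$$
u_R(x,t)=R^Nu(Rx,R^{2\beta/\a}t),\qquad h_R(x,t)=R^N(\lambda u^q)(Rx,R^{2\beta/\a}t),
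$$
and $u_{0,R}=R^Nu_0(R\,\cdot)$. By~\eqref{eq:slice},
\begin{equation}\label{eq:rescaled}
u_R(t)=G_{\lambda(t)}*\big(u_{0,R}-\M u_R(t)-h_R(t)\big).
\end{equation}
The three terms in parentheses are bounded in $L^1$, so that the translations of $u_R(t)$ are equicontinuous in $L^1$. Taking $\omega=1-\zeta_{\rho R}$ in~\eqref{eq:weighted}, and using~\eqref{eq:M} and~\eqref{eq:integrate},
$$
\int_{\{|x|>2\rho\}}|u_R(t)|\le\int_{\{|x|>\rho\}}|u_0|+C\lambda(t)\rho^{-2\beta}.
$$
Hence $\{u_R(t)\}$ is relatively compact in $L^1$ for each $t>0$. The functions $u_R$ satisfy~\eqref{eq:bounds} for $p=1$ with the same constant. By the Arzel\`a--Ascoli theorem, every sequence $R\to\infty$ has a subsequence along which $u_R(t)\to U(t)$ in $L^1$ for all $t>0$. The limit satisfies~\eqref{eq:bounds} for $p=1$, and $\M u_R(t)\to\M U(t)$ in $L^1$ by dominated convergence.

If $q>q_F$, we choose a subcritical $p_1\in(q_F,q)$. By~\eqref{eq:bounds} and~\eqref{eq:decay},
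$$
\lambda(t)\|u(t)\|_q^q\le C\lambda(t)^{1-\frac N{2\beta}(p_1-1)}\to0.
$$
Thus $h_R(t)\to0$ in $L^1$, and $\D U+LU=Mk\delta_0$. The Fourier transform of $U$ is then $M$ times the Mittag-Leffler function $E_\a(-|\xi|^{2\beta}t^\a)$, which means that $U=MZ$.

If $q=q_F$, then $h_R=\lambda u_R^q$. There are subcritical exponents larger than $q_F$. So~\eqref{eq:decay} and interpolation give $u_R(t)\to U(t)$ in $L^q$, and $h_R(t)\to\lambda(t)U(t)^q$ in $L^1$. Therefore,
\begin{equation}\label{eq:dirac}
U+\M U+\lambda(t)(LU+U^q)=M\delta_0\qquad\text{for every }t>0.
\end{equation}
This is problem~\eqref{eq:absorption} with initial datum $M\delta_0$. It has only one solution with values in $L^1\cap L^q$ that satisfies~\eqref{eq:bounds} for $p=1$. Indeed, for two such solutions $L(U_1-U_2)(t)\in L^1$. Then~\eqref{eq:kato} gives $\D\|U_1-U_2\|_1\le0$, and $U_1=U_2$ by~\eqref{eq:integrate}. We call this solution $U_M$. It is self-similar, by uniqueness.

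In both cases the limit does not depend on the subsequence. In~\eqref{eq:rescaled} with $t=1$, the terms $\M u_R$ and $h_R$ converge in $L^1$, while $G_{\lambda(1)}*u_{0,R}\to MG_{\lambda(1)}$ in $L^p$. Hence $u_R(1)\to U(1)$ in $L^p$ for every subcritical $p$. This is the stated convergence, with $t=R^{2\beta/\a}$.

It remains to estimate the mass of $U_M$ when $M>0$. As $U_M$ depends only on $M$, we may take $u_0\ge0$. Subtracting the integral of~\eqref{eq:slice} from~\eqref{eq:weighted} with $\omega=1$ gives $\D\int(|u|-u)\le0$. Hence $u\ge0$ and $U_M\ge0$. The mass of $U_M$ is constant in time, so~\eqref{eq:dirac} yields $\int U_M+\lambda(t)\int U_M^q=M$. Both terms are therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:absorption}, part {\rm(iii)}]
We start with the stationary problem. By~\eqref{eq:domination} and H\"older's inequality, for every $\rho>0$,
$$
\|J_\lambda u_0\|_1\le C_\rho\,\lambda^{\frac1q\left(\frac{N(q-1)}{2\beta}-1\right)}+\int_{\{|x|>\rho\lambda^{1/(2\beta)}\}}G_\lambda*|u_0|.
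$$
As $\lambda\to\infty$ the first term vanishes, because $q<q_F$, and the second one tends to $\|u_0\|_1\int_{\{|x|>\rho\}}G$. Hence $J_\lambda u_0\to0$ in $L^1$. By Theorem~\ref{teo:elliptic},
$$
\lambda(t)(Lu+u^q)=g(t),\qquad\text{with }g(t)\to u_0\text{ in }L^1(\R^N).
$$
Let $r=r(t)$, $w_t(y)=r^mu(ry,t)$ and $g_t(y)=r^Ng(ry,t)$. Since $m+2\beta=mq$,
$$
Lw_t+w_t^q=g_t.
$$
The functions $g_t$ are bounded in $L^1$, their integrals tend to $M$, and $\int_{\{|y|>\rho\}}|g_t|\to0$ for all $\rho>0$. By~\eqref{eq:decay}, $w_t$ is bounded in $L^q$. The exponent $q$ is subcritical, and
\begin{equation}\label{eq:w}
w_t=G*(g_t-w_t^q+w_t).
\end{equation}
So the translations of $w_t$ are equicontinuous in $L^q$. Moreover, by~\eqref{eq:kato},
$$
\int|w_t|^q(1-\zeta_\rho)\le\int|g_t|(1-\zeta_\rho)+\|w_t\|_q\|L\zeta_\rho\|_{q'},
$$
and $\|L\zeta_\rho\|_{q'}=C\rho^{N(1-\frac1q)-2\beta}\to0$ as $\rho\to\infty$. Thus every sequence $t\to\infty$ has a subsequence along which $w_t$ converges in $L^q$ to a solution of $LV+V^q=M\delta_0$. If $V_1,V_2\in L^q$ are two solutions, \eqref{eq:kato} gives
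$$
\int|V_1^q-V_2^q|\zeta_\rho\le\|V_1-V_2\|_q\|L\zeta_\rho\|_{q'}\to0.
$$
Hence there is exactly one solution $V_M$, and $w_t\to V_M$ in $L^q$. By~\eqref{eq:w} and Young's inequality, the convergence holds in $L^p$ for all subcritical $p\ge q$. This is~\eqref{eq:profile}.

Assume now the moment condition. We may take $N(q-1)<s\le2\beta$. It is enough to show that the tails of $w_t$ are uniformly small in $L^1$, since then $w_t\to V_M$ in $L^1$, and we can interpolate. With $\theta\in(0,1)$ as in~\eqref{eq:mass}, let
$$
B(t)=\sup_{0<\tau\le t}\lambda(\tau)^\theta\|u(\tau)\|_1.
$$
Take $\omega\in C_c^\infty(\{1/2<|x|<4\})$, with $0\le\omega\le1$ and $\omega=1$ in $\{1\le|x|\le2\}$, and let $\phi_\rho=\int|u|\,\omega(\cdot/\rho)$. By~\eqref{eq:weighted} and H\"older's inequality, there is $c_1>0$ such that, in $(0,t]$,
$$
\phi_\rho+\M\phi_\rho+c_1\rho^{-N(q-1)}\lambda\phi_\rho^q\le y_0:=C\big(\rho^{-s}+\rho^{-2\beta}B(t)\lambda(t)^{1-\theta}\big),
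$$
and also $\phi_\rho(0)\le y_0$. Let $y$ solve $\partial_t^\a y+c_1\rho^{-N(q-1)}y^q=0$, $y(0)=y_0$. It satisfies the last relation with equality. Then $\phi_\rho\le y$ in $[0,t]$, because $\M(\phi_\rho-y)\ge0$ at a positive maximum of $\phi_\rho-y$, which gives a contradiction. The second estimate in~\eqref{eq:smoothing}, with $X=\R$, shows that $\rho^{-N(q-1)}\lambda(t)y(t)^q\le Cy_0$. Therefore,
$$
\phi_\rho(t)^q\le C\rho^{N(q-1)}\big(\rho^{-s}\lambda(t)^{-1}+\rho^{-2\beta}B(t)\lambda(t)^{-\theta}\big).
$$
Let $\lambda=\lambda(t)\ge1$ and $\rho=2^ir$, $i\ge0$. Since $\lambda^{-\theta}=r^{N-m}$, we have
$$
r^{N(q-1)}\lambda^{-1}=r^{N(q-1)-2\beta}\lambda^{-\theta}=\lambda^{-\theta q}.
$$
Hence, with $\nu=(s-N(q-1))/q>0$,
\begin{equation}\label{eq:annuli}
\int_{\{2^i<|y|<2^{i+1}\}}|w_t|\le\lambda^\theta\phi_{2^ir}(t)\le C2^{-i\nu}(1+B(t))^{1/q}.
\end{equation}
We also have $\int_{B_1}|w_t|\le C\|w_t\|_q\le C$, and $\|w_t\|_1=\lambda^\theta\|u(t)\|_1$. For the times with $\lambda\le1$ this last quantity is at most $\|u_0\|_1$. Summing in $i$, and using that $B$ is nondecreasing, we get $B(t)\le C(1+B(t))^{1/q}$. Thus $B$ is bounded, and~\eqref{eq:annuli} gives the required control of the tails.
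\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:compact}]
Let $E(x)=c_{N,\beta}|x|^{2\beta-N}$ be the kernel of $L^{-1}$. Since $\lambda G_\lambda\le E$, it follows from~\eqref{eq:domination} and~\eqref{eq:bounds} that
$$
\lambda(t)|u(t)|\le E*|u_0-\M u(t)|\le C.
$$
Hence $u(t)$ and $\lambda(t)u(t)^q$ tend to zero in $L^\infty$. So does $\M u(t)$, by~\eqref{eq:bounds} and dominated convergence. Thus $h=u+\M u+\lambda u^q$ is bounded in $L^1$ and tends to zero in $L^\infty$, and therefore in $L^p$. By~\eqref{eq:slice}, $\lambda u-E*u_0=-E*h$, and
$$
\|E*h\|_p\le\|E\chi_{B_\rho}\|_1\|h\|_p+\|E\chi_{B_\rho^{\rm c}}\|_p\|h\|_1.
$$
We let $t\to\infty$ and then $\rho\to\infty$. The last term goes to zero because $p$ is supercritical.
\end{proof}

\section{Hamilton--Jacobi equations}\label{sect:HJ}

We end with the proof of Theorem~\ref{teo:HJ}. For these equations the limit of the resolvent is the \emph{vanishing discount} limit, for which we use the following two results.

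\begin{itemize}
\item[(a)] (Davini, Fathi, Iturriaga and Zavidovique~\cite{DFIZ}.) If $H$ is continuous, coercive and convex in $\xi$, the viscosity solution of $\delta w+H(x,\nabla w)=c$ converges uniformly as $\delta\to0^+$. If $H$ is superlinear, the limit is the largest subsolution $w$ of $H(x,\nabla w)=c$ such that $\int w\dd\mu\le0$ for all projected Mather measures $\mu$.
\item[(b)] (Ziliotto~\cite{Z2}.) There is a continuous coercive Hamiltonian on $\T^1\times\R$ for which these solutions do not converge.
\end{itemize}
Here Mather measures are the closed probability measures on $\T^N\times\R^N$ that minimize the integral of the Lagrangian.

\begin{proof}[Proof of Theorem~\ref{teo:HJ}]
In $X=C(\T^N)$ we define $g\in Av$ to mean that $H(x,\nabla v)-c=g$ in the viscosity sense. For each $g\in X$ and $\lambda>0$, the equation $v+\lambda(H(x,\nabla v)-c)=g$ has a unique viscosity solution, and $g\mapsto v$ is nonexpansive~\cite{Tr}. Hence $A$ is $m$-accretive. Its domain contains $C^1(\T^N)$, and $A^{-1}0\neq\emptyset$ by the definition of $c$. The function
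$$
U(t)=u(\cdot,t)+\frac{c\,t^\a}{\Gamma(1+\a)}
$$
is the mild solution of $\partial_t^\a U+AU\ni0$, $U(0)=u_0$.

By Theorem~\ref{teo:elliptic}, for $t>0$ the integral in
$$
\partial_t^\a u(x,t)=k(t)\big(u(x,t)-u_0(x)\big)+\int_0^t\big(u(x,t)-u(x,t-h)\big)|k'(h)|\dd h
$$
converges absolutely, and $u(\cdot,t)$ is a viscosity solution of $H(x,\nabla u)=-\partial_t^\a u(\cdot,t)$. If $\varphi$ is smooth and $u-\varphi$ has a maximum at $(x,t)$, then $\partial_t^\a u+H(x,\nabla\varphi)\le0$ at that point. Replacing the increments of $u$ by those of $\varphi$, in any range of $h$ in which the maximum property holds, can only decrease the integral. So $u$ is a subsolution in the sense of~\cite{GN,TY}. It is a supersolution for the same reason.

Let $H$ be convex and $u_0\in C^1(\T^N)$. Then $w=J_\lambda u_0-u_0$ solves
$$
\lambda^{-1}w+\widetilde H(x,\nabla w)=c,\qquad\widetilde H(x,\xi)=H(x,\xi+\nabla u_0(x)).
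$$
The Hamiltonian $\widetilde H$ is continuous, coercive and convex, and its critical value is $c$. By~(a), $J_\lambda u_0$ converges as $\lambda\to\infty$. As the resolvents are nonexpansive, this extends to all $u_0\in X$. Theorem~\ref{teo:banach} now shows that $U(t)$ converges uniformly to $u_\infty=\lim_{\lambda\to\infty}J_\lambda u_0\in A^{-1}0$, which is independent of $\a$.

In the superlinear case the Lagrangians of $H$ and $\widetilde H$ differ by an exact form, whose integral against closed measures is zero. Thus the Mather measures are the same, and (a) gives the stated description of $u_\infty$ when $u_0\in C^1(\T^N)$. It extends to $u_0\in X$, since both $u_\infty$ and the largest subsolution in the statement depend on $u_0$ in a nonexpansive way.

Finally, for the Hamiltonian in (b), $J_\lambda0$ does not converge. By Theorem~\ref{teo:banach}, neither does $U(t)$ when $u_0=0$, for any $\a\in(0,1)$.
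\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Baillon, J.-B. \emph{Un exemple concernant le comportement asymptotique de la solution du probl\`eme $du/dt+\partial\varphi(u)\ni0$.} J. Funct. Anal. 28 (1978), 369--376.

\bibitem{BC} Baillon, J.-B.; Cl\'ement, Ph. \emph{Ergodic theorems for nonlinear Volterra equations in Hilbert space.} Nonlinear Anal. 5 (1981), 789--801.

\bibitem{BS} Barles, G.; Souganidis, P.\,E. \emph{On the large time behavior of solutions of Hamilton--Jacobi equations.} SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BB} B\'enilan, Ph.; Brezis, H. \emph{Nonlinear problems related to the Thomas--Fermi equation.} J. Evol. Equ. 3 (2003), 673--770.

\bibitem{BCr} B\'enilan, Ph.; Crandall, M.\,G. \emph{Regularizing effects of homogeneous evolution equations.} In ``Contributions to analysis and geometry'', Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BGI} Bonforte, M.; Gualdani, M.; Ibarrondo, P. \emph{Time-fractional porous medium type equations. Sharp time decay and regularization.} arXiv:2401.03234.

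\bibitem{BPT} Brezis, H.; Peletier, L.\,A.; Terman, D. \emph{A very singular solution of the heat equation with absorption.} Arch. Rational Mech. Anal. 95 (1986), 185--209.

\bibitem{BSt} Brezis, H.; Strauss, W.\,A. \emph{Semi-linear second-order elliptic equations in $L^1$.} J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{CV} Chen, H.; V\'eron, L. \emph{Semilinear fractional elliptic equations involving measures.} J. Differential Equations 257 (2014), 1457--1486.

\bibitem{CN} Cl\'ement, Ph.; Nohel, J.\,A. \emph{Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels.} SIAM J. Math. Anal. 12 (1981), 514--535.

\bibitem{CGL} Cockburn, B.; Gripenberg, G.; Londen, S.-O. \emph{On convergence to entropy solutions of a single conservation law.} J. Differential Equations 128 (1996), 206--251.

\bibitem{CPS} Cominetti, R.; Peypouquet, J.; Sorin, S. \emph{Strong asymptotic convergence of evolution equations governed by maximal monotone operators with Tikhonov regularization.} J. Differential Equations 245 (2008), 3753--3763.

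\bibitem{CQW-memory} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{A heat equation with memory: large-time behavior.} arXiv:2005.02860.

\bibitem{CQW-fully} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Large-time behavior for a fully nonlocal heat equation.} arXiv:2005.09651.

\bibitem{CQW-rates} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Decay/growth rates for inhomogeneous heat equations with memory. The case of large dimensions.} arXiv:2107.01741.

\bibitem{CQW-profiles} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{Asymptotic profiles for inhomogeneous heat equations with memory.} arXiv:2302.10251.

\bibitem{CQW-semilinear} Cort\'azar, C.; Quir\'os, F.; Wolanski, N. \emph{A semilinear problem associated to the space-time fractional heat equation in $\R^N$.} arXiv:2405.18612.

\bibitem{DFIZ} Davini, A.; Fathi, A.; Iturriaga, R.; Zavidovique, M. \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation.} Invent. Math. 206 (2016), 29--55.

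\bibitem{EK} Escobedo, M.; Kavian, O. \emph{Asymptotic behaviour of positive solutions of a nonlinear heat equation.} Houston J. Math. 14 (1988), 39--50.

\bibitem{FK} Fino, A.; Karch, G. \emph{Decay of mass for nonlinear equation with fractional Laplacian.} Monatsh. Math. 160 (2010), 375--384.

\bibitem{GN} Giga, Y.; Namba, T. \emph{Well-posedness of Hamilton--Jacobi equations with Caputo's time fractional derivative.} Comm. Partial Differential Equations 42 (2017), 1088--1120.

\bibitem{GV} Gmira, A.; V\'eron, L. \emph{Large time behaviour of the solutions of a semilinear parabolic equation in $\R^N$.} J. Differential Equations 53 (1984), 258--276.

\bibitem{Gr} Gripenberg, G. \emph{Volterra integro-differential equations with accretive nonlinearity.} J. Differential Equations 60 (1985), 57--79.

\bibitem{GLS} Gripenberg, G.; Londen, S.-O.; Staffans, O. ``Volterra integral and functional equations''. Cambridge Univ. Press, 1990.

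\bibitem{HR} Hulbert, D.\,S.; Reich, S. \emph{Asymptotic behavior of solutions to nonlinear Volterra integral equations.} J. Math. Anal. Appl. 104 (1984), 155--172.

\bibitem{Ka} Kametaka, M. \emph{Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods.} arXiv:2611.09858.

\bibitem{KSZ} Kemppainen, J.; Siljander, J.; Zacher, R. \emph{Representation of solutions and large-time behavior for fully nonlocal diffusion equations.} J. Differential Equations 263 (2017), 149--201.

\bibitem{LTY} Ley, O.; Topp, E.; Yangari, M. \emph{Some results for the large time behavior of Hamilton--Jacobi equations with Caputo time derivative.} Discrete Contin. Dyn. Syst. 41 (2021), 3555--3577.

\bibitem{Re} Reich, S. \emph{Strong convergence theorems for resolvents of accretive operators in Banach spaces.} J. Math. Anal. Appl. 75 (1980), 287--292.

\bibitem{ST} Shioji, N.; Takahashi, W. \emph{Strong convergence of approximated sequences for nonexpansive mappings in Banach spaces.} Proc. Amer. Math. Soc. 125 (1997), 3641--3645.

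\bibitem{TY} Topp, E.; Yangari, M. \emph{Existence and uniqueness for parabolic problems with Caputo time derivative.} J. Differential Equations 262 (2017), 6018--6046.

\bibitem{Tr} Tran, H.\,V. ``Hamilton--Jacobi equations: theory and applications''. Graduate Studies in Mathematics 213, Amer. Math. Soc., 2021.

\bibitem{VZ} Vergara, V.; Zacher, R. \emph{Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods.} SIAM J. Math. Anal. 47 (2015), 210--239.

\bibitem{Z1} Ziliotto, B. \emph{A Tauberian theorem for nonexpansive operators and applications to zero-sum stochastic games.} Math. Oper. Res. 41 (2016), 1522--1534.

\bibitem{Z2} Ziliotto, B. \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample.} J. Math. Pures Appl. 128 (2019), 330--338.

\end{thebibliography}

\end{document}
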